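\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\lf}{{\bullet}}
\newcommand{\str}{{|}}
\newcommand{\ccap}{{\cap}}
\newcommand{\ccup}{{\cup}}
\newcommand{\cL}{\mathcal L}
\newcommand{\vF}{\overrightarrow F}

\tikzset{overpass/.style={preaction={draw,white,line width=4pt}}}
\newcommand{\bow}[3]{\draw[rounded corners=3pt,overpass] (#1,0)--(#1,#3)--(#2,#3)--(#2,0);}
\newcommand{\stalk}[2]{\draw (#1,0)--(#1,#2);}

\begin{document}
\title{A short proof that Thompson's group $F$ produces all links.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Jones' theorem that every link is a coefficient of his tangle representation of Thompson's group $F$. A braid word is translated letter by letter into a pair of forests, and a single move, repeated, turns the forests into trees. With one more move the same construction obtains every oriented link from the subgroup $\vF$. No extra unknots appear in either case.
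\end{abstract}
\maketitle

\section{Introduction}

In \cite{J14} Jones associated a link to each element of Thompson's group $F$, as a coefficient of a representation built from tangles. He proved that every link is obtained, and that a subgroup $\vF<F$ gives every oriented link up to distant unknots. Aiello \cite{A20} later removed these unknots.

Jones' proof replaces a link diagram by the signed planar graph of its shaded regions. One characterizes the graphs that come from pairs of trees, puts the given graph along a line, and repairs its defects by an induction with several cases: a vertex may receive too few edges or too many, and an edge may have the wrong sign. There is a streamlined account in \cite{J18}, and Golan and Sapir \cite{GS} use the same graphs to bound the size of the trees. In the oriented proof of \cite{A20} the cases are subdivided according to the colours of the vertices.

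The proof below does not use these graphs, and there are no defects to repair. It rests on three observations. If pairs of \emph{forests} are allowed in place of pairs of trees, then a cap and the two generators of the braid group $B_3$ are given by pairs with three, four and five leaves. Pairs of forests cannot in general be stacked, but they can be set side by side, and this is just as good, because closing up such a row produces the stack, coiled into a spiral. Finally, two trees of a forest can be merged at the cost of two Reidemeister moves. Together these give an explicit element of $F$ for each braid word. Apart from the description of $F$ by pairs of trees \cite{CFP}, the only result we quote is Alexander's theorem \cite{Al}: every oriented link is the closure of a braid, with all strings of the braid oriented downwards.

Tangles of forests go back to \cite{J14}. Tangles of pairs of forests were studied by Krushkal, Liles and Luo \cite{KLL}, and the signs with which we orient them are those of \cite{ACJ,KLL}. The spiral is a picture of the familiar fact that the trace of a product of matrices is the trace of their tensor product composed with a cyclic shift. Luo and Wan \cite{LW} pass in the opposite direction, from $\vF$ to braids. Two of our small diagrams occur as graphs in \cite{J14} and \cite{A20}, as explained in section \ref{remarks}. What we believe to be new is the route through Lemmas \ref{spiral} and \ref{merge}.

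\section{Some notions of forests and tangles.}

Tangles have ends at the top and at the bottom and are taken up to isotopy. We write $XY$ for $X$ stacked above $Y$, and $X\otimes Y$ for $X$ placed to the left of $Y$. The symbols $\str$, $\ccap$ and $\ccup$ stand for a vertical string, a cap and a cup. In the braid $\sigma_i$ the string starting at top position $i$ passes over its right-hand neighbour. If $X$ has equally many ends at the top and the bottom, its \emph{closure} is formed by joining the $k$th bottom end to the $k$th top end, for every $k$, by nested arcs passing to the left of $X$.

Trees are planar, rooted and binary, with an extra edge, the \emph{stem}, at the root. We write $\lf$ for the tree with one leaf and $ST$ for the tree with left subtree $S$ and right subtree $T$. A forest is a finite nonempty list of trees.

\begin{definition}\label{tangle}
A \emph{pair} $P=\frac{f_+}{f_-}$ consists of two forests with the same number of leaves. Draw $f_+$ above the $x$ axis with its stems going up, and $f_-$ reflected below the axis, so that their leaves meet on the axis. Through each gap between consecutive leaves draw a \emph{gap string}. In each forest it runs to the vertex where the paths to those two leaves separate, or out to the boundary if the leaves belong to different trees. Every vertex is now 4-valent. Make it a crossing in which the left and right edges form the overpass. The resulting tangle is $\Phi(P)$. If $f_+$ and $f_-$ have the same number of trees, $\cL(P)$ is the closure of $\Phi(P)$.
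\end{definition}

There are examples in Figure \ref{figletters}. A forest of $p$ trees contributes $2p-1$ ends, with the stems in the odd positions. Let $P^*$ be $P$ with its forests exchanged. Then $\Phi(P^*)$ is the reflection of $\Phi(P)$ in the axis, with overpasses remaining overpasses; for a braid this is the inverse. Let $P\oplus Q$ be the pair obtained by listing the trees of $Q$ after those of $P$, in both forests. There is one new gap, so
\begin{equation}\label{sum}
\Phi(P\oplus Q)=\Phi(P)\otimes\str\otimes\Phi(Q).
\end{equation}

A pair is \emph{reduced} if no two leaves are siblings in both forests. The elements $g\in F$ correspond bijectively to the reduced pairs of trees $\frac{T_+}{T_-}$ (see \cite{CFP}), and we put $\cL(g)=\cL(\frac{T_+}{T_-})$.

This link is the coefficient $\langle\pi_\Xi(g)\xi,\xi\rangle$ of \cite{J14}. Indeed, on the dyadic partition given by a tree, the vector $\xi$ is represented by the tangle of that tree. The operator $\pi_\Xi(g)$ carries the tangle of $T_+$ to the partition of $T_-$, and the inner product glues it to the reflected tangle of $T_-$ and closes on the left. Distant unknots are discarded in \cite{J14}, but we shall not discard them. (The other choice of crossing would replace each link by its mirror image, which does not affect the theorems.)

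\section{Links as coefficients.}

\subsection{Every unoriented link comes from $F$.}

\begin{theorem}[Jones]\label{unoriented}
For every link $L$ in $\mathbb R^3$ there is a $g\in F$ with $\cL(g)=L$.
\end{theorem}

We need three lemmas and the following five pairs, all of which are reduced:
\[
I=\frac{\lf}{\lf},\qquad
\Lambda=\frac{\lf\lf}{\lf,\ \lf},\qquad
K=\frac{\lf(\lf\lf)}{\lf\lf,\ \lf},
\]
\[
G=\frac{\lf\lf,\ \lf\lf}{\lf(\lf\lf),\ \lf},\qquad
H=\frac{\lf(\lf\lf),\ \lf\lf}{\lf,\ (\lf(\lf\lf))\lf}.
\]

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=0.34cm,y=0.34cm,thick]
\begin{scope}
\stalk{2}{3}\stalk{1}{-4}\stalk{2}{-4}\stalk{3}{-4}
\bow{1}{3}{1}
\foreach \x in {1,3} {\fill (\x,0) circle (1.6pt);}
\node at (2,-5.2) {$\Phi(\Lambda)$};
\end{scope}
\begin{scope}[shift={(6,0)}]
\stalk{2}{3}\stalk{2}{-4}\stalk{4}{-4}\stalk{5}{-4}
\bow{1}{4}{2}\bow{3}{5}{1}\bow{1}{3}{-1}
\foreach \x in {1,3,5} {\fill (\x,0) circle (1.6pt);}
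\node at (3,-5.2) {$\Phi(K)$};
\end{scope}
\begin{scope}[shift={(14,0)}]
\stalk{2}{3}\stalk{4}{3}\stalk{6}{3}\stalk{2}{-4}\stalk{6}{-4}\stalk{7}{-4}
\bow{1}{3}{1}\bow{5}{7}{1}\bow{1}{4}{-2}\bow{3}{5}{-1}
\foreach \x in {1,3,5,7} {\fill (\x,0) circle (1.6pt);}
\node at (4,-5.2) {$\Phi(G)$};
\end{scope}
\begin{scope}[shift={(24,0)}]
\stalk{2}{3}\stalk{6}{3}\stalk{8}{3}\stalk{1}{-4}\stalk{2}{-4}\stalk{8}{-4}
\bow{1}{4}{2}\bow{3}{5}{1}\bow{7}{9}{1}
\bow{4}{9}{-3}\bow{3}{6}{-2}\bow{5}{7}{-1}
\foreach \x in {1,3,5,7,9} {\fill (\x,0) circle (1.6pt);}
\node at (5,-5.2) {$\Phi(H)$};
\end{scope}
\end{tikzpicture}
\caption{Four tangles. The dots are the leaves.}\label{figletters}
\end{figure}

\begin{lemma}\label{letters}
$\Phi(K)=\str\otimes\ccap$, and in $B_3$ we have $\Phi(G)=\sigma_2$ and $\Phi(H)=\sigma_1^{-1}$.
\end{lemma}

\begin{proof}
In $\Phi(K)$ one string runs straight from top to bottom. The other passes over it twice in succession and crosses itself once. A Reidemeister move of type II and one of type I leave $\str\otimes\ccap$.

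The pair $G$ is $K^*\oplus I$ with its last two top trees joined. Now $\Phi(K^*\oplus I)=\str\otimes\ccup\otimes\str\otimes\str$, and the new vertex adds an arc joining top ends 3 and 5 over string 4. This arc and the cup form a zigzag, and straightening it gives $\sigma_2$.

The pair $H$ is $I\oplus G$ with its first two top trees joined and its last two bottom trees joined. Here $\Phi(I\oplus G)=\sigma_4\in B_5$. The overpassing string of $\sigma_4$ comes straight back over the same string at the new bottom vertex, so these two crossings cancel. It then climbs position 3 and passes leftwards over position 2 at the new top vertex. This gives $\sigma_1^{-1}$.
\end{proof}

\begin{lemma}\label{spiral}
Let $P_1,\dots,P_r$ be pairs for which the product $\Phi(P_1)\cdots\Phi(P_r)$ is defined and has one top end and one bottom end. Then the closure of this product is $\cL(P)$, where
\begin{equation}\label{row}
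P=\Lambda\oplus P_1\oplus\cdots\oplus P_r\oplus K^*.
\end{equation}
\end{lemma}

\begin{proof}
Put $X_j=\str\otimes\Phi(P_j)$ for $1\le j\le r$, and let $X_0=\ccap$, $X_{r+1}=\str\otimes\str$ and $X_{r+2}=\ccup$. The closure of the product is $X_0X_1\cdots X_{r+2}$. On the other hand, by \eqref{sum} and Lemma \ref{letters},
\[
\Phi(P)=\Phi(\Lambda)\otimes X_1\otimes\cdots\otimes X_{r+2}.
\]
The innermost closing arc joins the top end of $\Phi(\Lambda)$ to its first bottom end. This makes a curl, whose removal leaves a cap on the other two bottom ends. So $\cL(P)$ is the closure of $X_0\otimes X_1\otimes\cdots\otimes X_{r+2}$.

Now $X_0$ has no top ends, and $X_{j+1}$ has as many top ends as $X_j$ has bottom ends. Hence the closing arcs join the bottom ends of each $X_j$, in order, to the top ends of $X_{j+1}$. The diagram is therefore $X_0X_1\cdots X_{r+2}$, drawn on a strip which has been coiled in the plane (Figure \ref{figspiral}).
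\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=0.6cm,y=0.5cm]
\begin{scope}[line width=3pt,gray,rounded corners=7pt]
\draw (1,0)--(1,-1.3)--(-0.5,-1.3)--(-0.5,1.3)--(3,1.3)--(3,0);
\draw (3,0)--(3,-2)--(-1.2,-2)--(-1.2,2)--(5,2)--(5,0);
\draw (5,0)--(5,-2.7)--(-1.9,-2.7)--(-1.9,2.7)--(7,2.7)--(7,0);
\end{scope}
\node[draw,thick,fill=white] at (1,0) {$X_0$};
\node[draw,thick,fill=white] at (3,0) {$X_1$};
\node[draw,thick,fill=white] at (5,0) {$X_2$};
\node[draw,thick,fill=white] at (7,0) {$X_3$};
\end{tikzpicture}
\caption{Each thick line is a band of parallel strings.}\label{figspiral}
\end{figure}

\begin{lemma}\label{merge}
Suppose both forests of $P$ have $p\ge2$ trees. In each forest replace the first two trees $S,T$ by the single tree $(\lf S)T$, and call the new pair $P'$. Then $\cL(P')=\cL(P)$.
\end{lemma}

\begin{proof}
Enclose $\Phi(P)$ in a box. For $k=1,2,3$, the diagram $\cL(P')$ has a string $a_k$ outside the box joining the $k$th top end of the box to the $k$th bottom end (Figure \ref{figmerge}). Here $a_1$ contains the new leaf, $a_3$ the new gap string, and $a_2$ the arc closing the new stems. The remaining closing arcs surround these as they do in $\cL(P)$. At the four new crossings, $a_1$ passes twice over $a_3$ and $a_3$ passes twice over $a_2$. One type II move pulls $a_1$ off $a_3$, a second pulls $a_3$ off $a_2$, and what is left is $\cL(P)$.
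\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=0.42cm,y=0.38cm,thick]
\begin{scope}
\bow{1}{5}{3.6}\bow{3}{6}{2.7}\bow{2}{4}{1.8}
\bow{1}{5}{-3.6}\bow{3}{6}{-2.7}\bow{2}{4}{-1.8}
\draw[fill=white] (3.5,-0.8) rectangle (8,0.8);
\node at (5.75,0) {$\Phi(P)$};
\node at (7.1,1.5) {$\cdots$};\node at (7.1,-1.5) {$\cdots$};
\fill (2,0) circle (1.6pt);
\end{scope}
\node at (10,0) {$=$};
\begin{scope}[shift={(11,0)}]
\bow{1}{6}{3.6}\bow{2}{5}{2.7}\bow{3}{4}{1.8}
\bow{1}{6}{-3.6}\bow{2}{5}{-2.7}\bow{3}{4}{-1.8}
\draw[fill=white] (3.5,-0.8) rectangle (8,0.8);
\node at (5.75,0) {$\Phi(P)$};
\node at (7.1,1.5) {$\cdots$};\node at (7.1,-1.5) {$\cdots$};
\end{scope}
\end{tikzpicture}
\caption{$\cL(P')=\cL(P)$.}\label{figmerge}
\end{figure}

\begin{proof}[Proof of Theorem \ref{unoriented}]
Write $L$ as the closure of a braid word $\beta$ on $n\geq 2$ strings. Put these strings in positions $1,3,\dots,2n-1$, and let the arcs which close them run back up positions $0,2,\dots,2n-2$, in front of the braid. The crossing of a letter $\sigma_i^{\pm1}$ then lies behind the returning string in position $2i$. Pushing that string to the right of the crossing turns the letter into
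\[
\sigma_{2i}\,\sigma_{2i-1}^{\pm1}\,\sigma_{2i}^{-1}\in B_{2n-1}.
\]
The string in position $0$ crosses nothing. So $L$ is the closure of the tangle, with one top end and one bottom end, made of $n-1$ caps, then these braids, then $n-1$ cups.

Write $I^k$ for $k$ summands $I$, and put
\[
K_i=I^{i-1}\oplus K,\quad G_i=I^{i-1}\oplus G\oplus I^{n-i-1},\quad H_i=I^{i-1}\oplus H\oplus I^{n-i-1}.
\]
By \eqref{sum} and Lemma \ref{letters}, $\Phi(K_i)$ adds a cap in positions $2i$ and $2i+1$, while $\Phi(G_i)=\sigma_{2i}$ and $\Phi(H_i)=\sigma_{2i-1}^{-1}$. Our tangle is thus $\Phi(P_1)\cdots\Phi(P_r)$, where $P_1,\dots,P_r$ is the list
\begin{equation}\label{list}
K_1,\dots,K_{n-1},\quad w,\quad K_{n-1}^*,\dots,K_1^*
\end{equation}
and $w$ is obtained from $\beta$ by the substitutions
\[
\sigma_i\mapsto G_i,H_i^*,G_i^*\qquad\text{and}\qquad \sigma_i^{-1}\mapsto G_i,H_i,G_i^*.
\]
Lemma \ref{spiral} gives a pair $P$ with $\cL(P)=L$. Apply Lemma \ref{merge} until each forest is a single tree.

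It remains to see that this pair of trees is reduced. The pair $P$ is a sum of reduced pairs, so it is reduced. The first top tree is $\lf\lf$ at the start and only grows, so merging never creates two sibling leaves in the top forest.
\end{proof}

\subsection{Every oriented link comes from $\vF$.}

Shade the diagram $\cL(g)$ like a chequerboard, leaving the unbounded region unshaded. The group $\vF$ of \cite{J14} consists of those $g$ for which the shaded regions can be labelled $+$ and $-$ so that the two meeting at any crossing have opposite labels. The leftmost shaded region is labelled $+$. One then orients $\cL(g)$ anticlockwise around the $+$ regions and clockwise around the $-$ regions.

\begin{theorem}[Jones, Aiello]\label{oriented}
For every oriented link $L$ in $\mathbb R^3$ there is a $g\in\vF$ with $\cL(g)=L$ as oriented links.
\end{theorem}

We shall use the same pair $P$ as before. Only the merging has to change.

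\begin{definition}
A \emph{signing} of a pair gives a sign to every edge of both forests, stems included, subject to two rules. At each vertex the left edge has the same sign as the edge leading towards the root, and the right edge has the opposite sign. At each leaf the two edges which meet have the same sign. The signing is \emph{balanced} if the top and bottom stems carry the same sequence of signs.
\end{definition}

Direct the $+$ edges upwards, the $-$ edges downwards, and each gap string oppositely to the leaf immediately on its right. If the gap string ends at a vertex, that leaf has the sign of the right edge at the vertex, so the gap string continues the direction of the edge on the root side. Thus $\Phi(P)$ is oriented. If the gap string ends on the boundary, that leaf has the sign of the next stem to the right. Thus a balanced signing orients $\cL(P)$.

\begin{lemma}\label{signs}
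If the reduced pair of trees of $g$ has a signing in which both stems are $+$, then $g\in\vF$ and the two orientations of $\cL(g)$ agree.
\end{lemma}

\begin{proof}
The region just left of the stems is the leftmost shaded region. At a vertex, the corner just left of the edge on the root side is also just left of the left edge, and the opposite corner is just left of the right edge. By induction every tree edge has a shaded region just to its left, and these two corners are the shaded ones. Each of them is bounded by one incoming and one outgoing string. The shaded regions are discs, since the diagram is connected, so each has a coherently oriented boundary. It is anticlockwise if the tree edges on it are $+$, and clockwise if they are $-$. Label the region by that sign. The left and right edges at a vertex have opposite signs, so the labels at each crossing are opposite.
\end{proof}

\begin{lemma}\label{merge2}
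Let $P$ have a balanced signing and $p\ge2$ trees in each forest. In each forest replace the first two trees $S,T$ by
\[
\begin{array}{ll}
(\lf S)T&\text{if their stems have equal signs,}\\[2pt]
(U(VS))T&\text{if their stems have opposite signs,}
\end{array}
\]
where $U,V$ are the two trees of the corresponding (top or bottom) forest of $H$. Then the signing extends to a balanced signing of the new pair $P'$ in which the new stems have the sign opposite to the stem of $T$, and $\cL(P')=\cL(P)$ as oriented links.
\end{lemma}

\begin{proof}
Let the stem of $T$ have sign $-s$, and give the new stems the sign $s$. In the first case the rules give $\lf,S,T$ the signs $s,-s,-s$, as required. In the second they give $U,V,S,T$ the signs $s,-s,s,-s$, and the five leaves of $H$ receive $s,-s,s,-s,s$ from both forests. So the signing extends.

Every component of $\cL(P')$ meets the box containing $\Phi(P)$. It is therefore enough to find an isotopy from $\cL(P')$ to $\cL(P)$ which fixes the box. The proof of Lemma \ref{merge} does this in the first case.

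In the second case replace $\Phi(H)$ by $\sigma_1^{-1}$ to obtain Figure \ref{figmerge2}. There are strings $a_1,a_2,a_3$ as before, with $a_1$ passing twice over $a_3$ and $a_3$ passing twice over $a_2$. The only difference is that $a_3$ now crosses itself three times. Pull $a_1$ off $a_3$. The lower two self-crossings cancel by a type II move, and the third is then a curl. Remove it and pull $a_3$ off $a_2$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=0.45cm,y=0.38cm,thick]
\bow{1}{7}{4.5}\bow{3}{8}{3.6}\bow{2}{5}{2.7}\bow{4}{6}{1.8}
\bow{1}{7}{-4.5}\bow{3}{8}{-3.6}\bow{2}{5}{-2.7}\bow{4}{6}{-1.8}
\fill[white] (1.7,-0.9) rectangle (3.3,0.9);
\draw (2,0.9) .. controls (2,0) and (3,0) .. (3,-0.9);
\draw[overpass] (3,0.9) .. controls (3,0) and (2,0) .. (2,-0.9);
\draw[fill=white] (5.5,-0.8) rectangle (10,0.8);
\node at (7.75,0) {$\Phi(P)$};
\node at (9.1,1.5) {$\cdots$};\node at (9.1,-1.5) {$\cdots$};
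\end{tikzpicture}
\caption{Merging two trees of opposite signs.}\label{figmerge2}
\end{figure}

\begin{proof}[Proof of Theorem \ref{oriented}]
Write $L$ as the closure of a braid word $\beta$ oriented downwards, and let $P$ be the pair given by \eqref{row} and \eqref{list}. Each of our five pairs has a signing in which the leaves are $s,-s,s,\dots$ from left to right. The signs of the top and bottom stems are then
\[
I:\ \frac{s}{s},\qquad \Lambda:\ \frac{s}{s,-s},\qquad K:\ \frac{s}{s,s},\qquad
G:\ \frac{s,s}{s,-s},\qquad H:\ \frac{s,-s}{s,-s},
\]
and $*$ exchanges top and bottom. Take $s=+$ in $\Lambda$ and $s=-$ in every other summand of $P$. All stems of the $P_j$ are then $-$, except that the $(i+1)$st is $+$ at the bottom of $G_i$, at both ends of $H_i$ or $H_i^*$, and at the top of $G_i^*$. So the bottom signs of $P_j$ are the top signs of $P_{j+1}$. If $t_j$ is the sequence of top signs of $P_j$, both forests of $P$ have the sequence $+,t_1,\dots,t_r,-,-$, and the signing is balanced. At the top of the braid, the strings of $\beta$ are stems of sign $-$, so they point downwards. Hence $\cL(P)=L$ as oriented links.

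Apply Lemma \ref{merge2} until each forest is a single tree. The result is reduced for the same reason as before, since $H$ is reduced. The last tree to be merged has sign $-$, so the final stems are $+$. Lemma \ref{signs} completes the proof.
\end{proof}

\subsection{Remarks}\label{remarks}\leavevmode

1) In the graph of shaded regions, $K$ is a cancelling double edge followed by a pendant edge. This is the addition of one vertex and three edges used in \cite{J14}. The graph added by $U(VS)$ in Lemma \ref{merge2} is exactly the six-vertex graph with which Aiello avoids extra unknots in \cite{A20}. Here its role can be read from Figure \ref{figmerge2}: with $U=V=\lf$ there would be a free circle, and the single crossing $\Phi(H)$ joins that circle to $a_3$. Running the returning strings in front of the braid is a case of the triple point projections which Jones invokes for oriented links in \cite{J14}.

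2) Lemma \ref{spiral} accepts other lists than \eqref{list}, and these may be shorter. For instance the closure of $\Phi(K)\Phi(H)^3\Phi(K^*)$ is a trefoil, which therefore comes from merging the trees of $\Lambda\oplus K\oplus H\oplus H\oplus H\oplus K^*\oplus K^*$.

3) The construction is not economical. A word of length $m$ on $n$ strings gives trees with on the order of $n(m+n)$ leaves, so we do not recover the bound of \cite{GS}, which is linear in the number of crossings. For the smallest trees producing a given knot, see \cite{A26}.

\begin{thebibliography}{99}

\bibitem{A20} V. Aiello, \emph{On the Alexander theorem for the oriented Thompson group $\vec F$}, Algebr. Geom. Topol. \textbf{20} (2020), 429--438.

\bibitem{A26} V. Aiello, \emph{Thompson indices of knots and the invertibility problem}, arXiv:2611.13208.

\bibitem{ACJ} V. Aiello, R. Conti and V. F. R. Jones, \emph{The Homflypt polynomial and the oriented Thompson group}, Quantum Topol. \textbf{9} (2018), 461--472.

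\bibitem{Al} J. W. Alexander, \emph{A lemma on systems of knotted curves}, Proc. Nat. Acad. Sci. USA \textbf{9} (1923), 93--95.

\bibitem{CFP} J. W. Cannon, W. J. Floyd and W. R. Parry, \emph{Introductory notes on Richard Thompson's groups}, Enseign. Math. \textbf{42} (1996), 215--256.

\bibitem{GS} G. Golan and M. Sapir, \emph{On Jones' subgroup of R. Thompson group $F$}, J. Algebra \textbf{470} (2017), 122--159.

\bibitem{J14} V. F. R. Jones, \emph{Some unitary representations of Thompson's groups $F$ and $T$}, J. Comb. Algebra \textbf{1} (2017), 1--44; arXiv:1412.7740.

\bibitem{J18} V. F. R. Jones, \emph{On the construction of knots and links from Thompson's groups}, in: Knots, low-dimensional topology and applications, Springer, 2019; arXiv:1810.06034.

\bibitem{KLL} V. Krushkal, L. Liles and Y. Luo, \emph{Thompson's group $F$, tangles, and link homology}, arXiv:2403.16838.

\bibitem{LW} Y. Luo and S. Wan, \emph{On unifying Jones representations of braid groups and Thompson's group}, arXiv:2610.09333.

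\end{thebibliography}

\end{document}
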